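\documentclass[12pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\yd{\mathcal{YD}}
\newcommand\ext{\mathrm{Ext}}
\newcommand\cd{\mathrm{cd}}
\newcommand\pd{\mathrm{pd}}
\newcommand\id{\mathrm{id}}
\newcommand\spli{\mathrm{spli}}
\newcommand\gldim{\mathrm{gldim}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[Cohomological dimension and Yetter-Drinfeld equivalence]{On the invariance of the cohomological dimension of Hopf algebras under Yetter-Drinfeld equivalence}
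\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two Hopf algebras of finite global dimension have the same global dimension as soon as their tensor categories of Yetter-Drinfeld modules are equivalent. This was known under the stronger assumption that their tensor categories of comodules are equivalent. For cosemisimple Hopf algebras, and more generally for co-Frobenius ones, the tensor structure can be forgotten: any equivalence between the categories of Yetter-Drinfeld modules is enough. Both results follow from a description of the splitting objects among Yetter-Drinfeld modules, which yields a categorical formula for the global dimension.
\end{abstract}

\maketitle

\section{introduction}

The global dimension of a Hopf algebra $A$ over a field $k$ can be read off from one module: it is the projective dimension
$$\cd(A)=\pd_A(k_\varepsilon)\in \mathbb N\cup\{\infty\}$$
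of the trivial module. This number is also the Hochschild dimension of $A$, and is called its cohomological dimension. For a group algebra one recovers the cohomological dimension of the group over $k$.

Although $\cd(A)$ is defined through modules, Bichon \cite{bi16} asked whether it is determined by the comodules.

\begin{question}\label{ques}
Does a linear monoidal equivalence $\M^A\simeq^\otimes \M^B$ between the comodule categories of two Hopf algebras force $\cd(A)=\cd(B)$?
\end{question}

The following answers are available.
\begin{enumerate}
\item After earlier results in \cite{bi16,bi18,wyz}, Bichon \cite{bi22} proved the equality when $A$ and $B$ are cosemisimple of finite cohomological dimension, and when they are smooth with bijective antipodes.
\item Zhu \cite{zhu} found an example with $\cd(A)=1$ and $\cd(B)=\infty$. Some finiteness assumption is thus necessary in general.
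\item Ren and Zhu \cite{renzhu} proved that the Gorenstein global dimensions of $A$ and $B$ agree if the antipodes are bijective. Hence $\cd(A)=\cd(B)$ if both numbers are finite. Bichon \cite{bi26} then proved this last statement for arbitrary antipodes.
\end{enumerate}

Here we weaken the other assumption in these theorems, the equivalence itself. A linear monoidal equivalence $\M^A\simeq^\otimes\M^B$ induces a monoidal equivalence $\yd_A^A\simeq^\otimes\yd_B^B$ between the categories of Yetter-Drinfeld modules \cite[Theorem 4.1]{bic}. The converse is false, because the category of Yetter-Drinfeld modules is also unchanged by Morita equivalence of tensor categories (see Section \ref{sec:exam}). This suggests a stronger form of Question \ref{ques}.

\begin{question}\label{ques:yd}
Is the cohomological dimension of a Hopf algebra, when finite, determined by its category of Yetter-Drinfeld modules?
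\end{question}

The two usual approaches to Question \ref{ques} do not settle this. The proofs in (3) compare $A$ and $B$ with an $A$-$B$-bi-Galois object, and such an object exists only when the comodule categories are monoidally equivalent. The Gerstenhaber-Schack dimension
$$\cd_{\rm GS}(A)=\sup\{n:\ \ext^n_{\yd_A^A}(k,V)\neq 0 \text{ for some } V\in\yd_A^A\}$$
does depend only on the tensor category $\yd_A^A$, but in general it is merely an upper bound for $\cd(A)$. The two numbers already differ for $A=k[x]$ with $x$ primitive, an observation of Etingof reported in \cite{bi22}.

We answer Question \ref{ques:yd} as follows.
\begin{enumerate}
\item The general case: if $\yd_A^A\simeq^\otimes\yd_B^B$ and $\cd(A)$, $\cd(B)$ are finite, then $\cd(A)=\cd(B)$. Nothing is assumed about the antipodes. See Theorem \ref{thm:main}, which contains the theorems of \cite{bi22} and \cite{bi26} quoted above.
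\item The cosemisimple case: if $A$ and $B$ are cosemisimple, or only co-Frobenius, the same conclusion follows from an arbitrary equivalence of categories $\yd_A^A\simeq\yd_B^B$. It need not preserve the tensor product, nor the unit object. See Theorem \ref{thm:coss}.
\item Infinite dimensions: in both situations the supremum of the projective dimensions of injective modules is the same for $A$ and $B$, with no finiteness assumption. For bijective antipodes this is the Gorenstein global dimension, so the theorem of Ren and Zhu extends as well. In that case the equality $\cd(A)=\cd(B)$ only requires the weak global dimensions to be finite. See Theorems \ref{thm:more} and \ref{thm:coss}.
\end{enumerate}

The idea is to restrict the coefficients in the definition of $\cd_{\rm GS}(A)$. An object $X$ of a tensor category is splitting if tensoring with $X$ splits every short exact sequence. We determine the splitting objects of $\yd_A^A$ for every Hopf algebra (Theorem \ref{thm:split}), and deduce that
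\begin{equation}\label{eq:formula}
\cd(A)=\max\{n:\ \ext^n_{\yd_A^A}(k,X)\neq 0\text{ for some splitting object } X\}
\end{equation}
whenever $\cd(A)$ is finite. The right-hand side involves only the tensor category $\yd_A^A$. In the co-Frobenius case the splitting objects are exactly the projective ones, which is why the tensor product is then not needed.

We have not been able to decide whether the tensor product can be dispensed with for all Hopf algebras (Question \ref{ques:open}). Nor do we decide whether the finiteness assumption in the answer to Question \ref{ques} is superfluous for compact Hopf algebras, or for finite-dimensional ones in arbitrary characteristic.

Section \ref{sec:yd} collects the facts on Yetter-Drinfeld modules that we use. Splitting objects are described in Section \ref{sec:split}, and the dimension formulas are derived in Section \ref{sec:dim}. Sections \ref{sec:general} and \ref{sec:coss} treat Question \ref{ques:yd} in the general case and in the cosemisimple case. Section \ref{sec:exam} contains applications and examples, and Section \ref{sec:summ} lists the answers obtained.

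\medskip

\noindent
\textbf{Notations and conventions.}
The base field $k$ is arbitrary, and antipodes are not assumed to be bijective unless this is stated. Modules and comodules are on the right and may be infinite-dimensional. They form the categories $\M_A$ and $\M^A$. We write $\Delta$, $\varepsilon$, $S$ for the structure maps of a Hopf algebra, and use Sweedler's notation. Tensor products of modules or comodules carry the diagonal structure. A comodule is \textsl{cofree} if it is a direct sum of copies of $A$; the injective comodules are the direct summands of cofree ones. A module is of type $FP_\infty$ if it has a resolution by finitely generated projective modules. The Hopf algebra $A$ is \textsl{smooth} if $k_\varepsilon$ is of type $FP_\infty$ and $\cd(A)$ is finite.

\section{yetter-drinfeld modules}\label{sec:yd}

Let $A$ be a Hopf algebra. An object of $\yd_A^A$ is a vector space $V$ with an $A$-module structure and an $A$-comodule structure such that, for $v\in V$ and $a\in A$,
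$$(v\cdot a)_{(0)}\otimes (v\cdot a)_{(1)}=v_{(0)}\cdot a_{(2)}\otimes S(a_{(1)})v_{(1)}a_{(3)}.$$
Morphisms are the maps that are both linear and colinear. This is an abelian category with enough injective objects. It is monoidal for the tensor product over $k$, with unit the trivial object $k$.

The compatibility condition implies
$$(v\cdot a_{(2)})_{(0)}\otimes a_{(1)}(v\cdot a_{(2)})_{(1)}=v_{(0)}\cdot a_{(1)}\otimes v_{(1)}a_{(2)}.$$
For $V,W\in\yd_A^A$, consider the map
\begin{equation}\label{eq:braiding}
c_{V,W}:V\otimes W\longrightarrow W\otimes V,\qquad v\otimes w\longmapsto w_{(0)}\otimes v\cdot w_{(1)}.
\end{equation}
The last identity, applied in $W$, shows that $c_{V,W}$ is $A$-linear. Applied in $V$, it shows that $c_{V,W}$ is $A$-colinear. These morphisms are natural in $V$ and $W$, and $c_{V,k}$ and $c_{k,V}$ are the identity of $V$. They are invertible if $S$ is bijective, but our main argument does not use this.

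There are two standard ways to produce Yetter-Drinfeld modules \cite{cmz}, for which we keep the notation of \cite{bi22}.
\begin{enumerate}
\item The forgetful functor $\yd_A^A\to\M^A$ has a left adjoint $U\mapsto U\boxtimes A$. The underlying space is $U\otimes A$, the action is by multiplication on the second factor, and the coaction is
$$u\otimes a\longmapsto u_{(0)}\otimes a_{(2)}\otimes S(a_{(1)})u_{(1)}a_{(3)}.$$
\item The forgetful functor $\yd_A^A\to\M_A$ has a right adjoint $W\mapsto W\#A$. The underlying space is $W\otimes A$, the coaction is $\id_W\otimes\Delta$, and the action is
$$(w\otimes a)\cdot b=w\cdot b_{(2)}\otimes S(b_{(1)})ab_{(3)}.$$
\end{enumerate}
We omit the forgetful functors from the notation. All four functors are exact and commute with direct sums and filtered colimits. In particular the two right adjoints send injective resolutions to injective resolutions, and so there are natural isomorphisms
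\begin{align}
\ext^*_{\yd_A^A}(V,W\#A)&\simeq \ext^*_A(V,W),\label{eq:extmod}\\
\ext^*_{\yd_A^A}(U\boxtimes A,V)&\simeq \ext^*_{\M^A}(U,V).\label{eq:extcomod}
\end{align}

The tensor identities below are well known; the last one is in \cite[Section 7]{bi22}. We give the formulas because the order of the factors matters when $S$ is not bijective.

\begin{lemma}\label{lem:tensor}
Let $W\in\M_A$, $U\in\M^A$ and $V\in\yd_A^A$.
\begin{enumerate}
\item If $M$ is a free module, then $W\otimes M$ is a free module.
\item If $N$ is a cofree comodule, then $U\otimes N$ is a cofree comodule.
\item We have $V\otimes(W\#A)\simeq (V\otimes W)\#A$ in $\yd_A^A$, naturally in $V$.
\item We have $V\otimes(U\boxtimes A)\simeq (V\otimes U)\boxtimes A$ in $\yd_A^A$, naturally in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) we may take $M=A$ and $N=A$. The map $w\otimes a\mapsto w\cdot a_{(1)}\otimes a_{(2)}$ is $A$-linear from the free module on the space $W$ to $W\otimes A$, and its inverse is $w\otimes a\mapsto w\cdot S(a_{(1)})\otimes a_{(2)}$. The map $u\otimes a\mapsto u_{(0)}\otimes u_{(1)}a$ is colinear from $U\otimes A$ to the cofree comodule on the space $U$, and its inverse is $u\otimes a\mapsto u_{(0)}\otimes S(u_{(1)})a$.

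For (3), the $A$-linear map $\id\otimes\id\otimes\varepsilon:V\otimes(W\#A)\to V\otimes W$ corresponds by adjunction to the morphism
$$V\otimes(W\#A)\longrightarrow (V\otimes W)\#A,\qquad v\otimes w\otimes a\longmapsto v_{(0)}\otimes w\otimes v_{(1)}a.$$
It is bijective by the formulas for (2). For (4), the colinear map $v\otimes u\mapsto v\otimes u\otimes 1$ corresponds by adjunction to the morphism
$$(V\otimes U)\boxtimes A\longrightarrow V\otimes(U\boxtimes A),\qquad v\otimes u\otimes a\longmapsto v\cdot a_{(1)}\otimes u\otimes a_{(2)}.$$
It is bijective by the formulas for (1).
\end{proof}

\section{splitting objects}\label{sec:split}

We borrow the following notion from the work of Benson, Etingof and Ostrik \cite{beo} and of Coulembier \cite{cou} on abelian envelopes of monoidal categories.

\begin{definition}
An object $X$ of $\yd_A^A$ is \textsl{splitting} if, for every short exact sequence $0\to V'\to V\to V''\to 0$ in $\yd_A^A$, the sequence
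$$0\longrightarrow V'\otimes X\longrightarrow V\otimes X\longrightarrow V''\otimes X\longrightarrow 0$$
splits in $\yd_A^A$.
\end{definition}

The definition makes no reference to the forgetful functors. The next theorem, on which the rest of the paper depends, shows that splitting objects can nevertheless be described through either of them.

\begin{theorem}\label{thm:split}
Let $A$ be a Hopf algebra and let $X\in\yd_A^A$. The following assertions are equivalent.
\begin{enumerate}
\item $X$ is splitting.
\item $X$ is a direct summand of $M\#A$ for some free module $M$.
\item $X$ is a direct summand of $N\boxtimes A$ for some cofree comodule $N$.
\end{enumerate}
\end{theorem}

Put $L=k_\varepsilon\#A$ and $P=k\boxtimes A$. The comodule underlying $L$ and the module underlying $P$ are the regular ones. The unit and the counit of $A$ give a monomorphism and an epimorphism in $\yd_A^A$,
$$\iota:k\longrightarrow L,\qquad \pi:P\longrightarrow k.$$

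\begin{lemma}\label{lem:side}
If $X$ is splitting, then $X$ is a direct summand of $X\otimes L$ and of $X\otimes P$.
\end{lemma}

\begin{proof}
By assumption $\iota\otimes\id_X:X\to L\otimes X$ has a retraction $r$, and $\pi\otimes\id_X:P\otimes X\to X$ has a section $s$. The naturality of \eqref{eq:braiding} gives
$$c_{X,L}\circ(\id_X\otimes\iota)=\iota\otimes\id_X,\qquad (\id_X\otimes\pi)\circ c_{P,X}=\pi\otimes\id_X.$$
Hence $r\circ c_{X,L}$ is a retraction of $\id_X\otimes\iota$, and $c_{P,X}\circ s$ is a section of $\id_X\otimes\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $X$ be splitting. By Lemma \ref{lem:side}, $X$ is a direct summand of $X\otimes L$, which is a direct summand of $X\otimes P\otimes L$. By Lemma \ref{lem:tensor} we have
$$X\otimes P\otimes L\simeq (X\otimes P)\#A,$$
and the module $X\otimes P$ is free. This gives (2). In the same way $X$ is a direct summand of $X\otimes P$, hence of
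$$X\otimes L\otimes P\simeq (X\otimes L)\boxtimes A,$$
and the comodule $X\otimes L$ is cofree. This gives (3).

A direct summand of a split exact sequence is split, so direct summands of splitting objects are splitting. It remains to show that $M\#A$ and $N\boxtimes A$ are splitting. Let $\mathcal E$ be a short exact sequence in $\yd_A^A$. Lemma \ref{lem:tensor} gives isomorphisms of sequences
$$\mathcal E\otimes(M\#A)\simeq(\mathcal E\otimes M)\#A,\qquad \mathcal E\otimes(N\boxtimes A)\simeq(\mathcal E\otimes N)\boxtimes A.$$
The sequence $\mathcal E\otimes M$ consists of free modules, so it splits in $\M_A$. The sequence $\mathcal E\otimes N$ consists of cofree comodules, so it splits in $\M^A$. Their images under $-\#A$ and $-\boxtimes A$ therefore split in $\yd_A^A$.
\end{proof}

\begin{corollary}\label{cor:proj}
A splitting object of $\yd_A^A$ is projective as a module and injective as a comodule.
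\end{corollary}

\begin{proof}
The module $N\boxtimes A$ is free and the comodule $M\#A$ is cofree.
\end{proof}

\section{dimension formulas}\label{sec:dim}

In this section $A$ is an arbitrary Hopf algebra. We express several of its homological invariants in terms of the tensor category $\yd_A^A$.

\subsection{Projective dimension}
A finite projective dimension is detected by free coefficients. This classical remark also underlies \cite[Section 4]{bi22} and \cite[Proposition 2.1]{bi26}. Together with Theorem \ref{thm:split} it gives the following result, whose case $V=k$ is \eqref{eq:formula}.

\begin{theorem}\label{thm:pd}
Let $V\in\yd_A^A$ be non-zero, with $\pd_A(V)$ finite. Then
$$\pd_A(V)=\max\{n:\ \ext^n_{\yd_A^A}(V,X)\neq0\text{ for some splitting object } X\}.$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:split} and \eqref{eq:extmod}, the group $\ext^n_{\yd_A^A}(V,X)$ vanishes for all splitting objects $X$ if and only if $\ext^n_A(V,M)$ vanishes for all free modules $M$. This is the case for $n>d=\pd_A(V)$. The functor $\ext^d_A(V,-)$ is non-zero and right exact, and every module is a quotient of a free one. So it does not vanish on all free modules.
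\end{proof}

Exchanging the two arguments of $\ext$ gives a formula for the global dimension of the category of comodules.

\begin{proposition}\label{prop:comod}
If $\gldim(\M^A)$ is finite, then
$$\gldim(\M^A)=\max\{n:\ \ext^n_{\yd_A^A}(X,k)\neq0\text{ for some splitting object } X\}.$$
\end{proposition}

\begin{proof}
Let $c=\gldim(\M^A)$. By Theorem \ref{thm:split} and \eqref{eq:extcomod}, it is enough to find a cofree comodule $N$ with $\ext^c_{\M^A}(N,k)\neq0$. By Lemma \ref{lem:tensor}(2), tensoring an injective resolution of $k$ on the left by a comodule gives an injective resolution of that comodule. So $k$ has injective dimension $c$, and $\ext^c_{\M^A}(U,k)\neq0$ for some $U$. Embed $U$ in a cofree comodule $N$. Since $\ext^{c+1}_{\M^A}(N/U,k)=0$, the map $\ext^c_{\M^A}(N,k)\to\ext^c_{\M^A}(U,k)$ is onto.
\end{proof}

\subsection{Gorenstein dimension}
Following Gedrich and Gruenberg \cite{gg}, put
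$$\spli(A)=\sup\{\pd_A(E):\ E\text{ an injective } A\text{-module}\}.$$
The equivalence of the first two conditions below is familiar for group algebras, and the usual proof applies. What we need is the third one.

\begin{theorem}\label{thm:spli}
For $n\in\mathbb N$, the following assertions are equivalent.
\begin{enumerate}
\item $\spli(A)\leq n$.
\item $k_\varepsilon$ embeds in a module $W$ with $\pd_A(W)\leq n$.
\item There exist in $\yd_A^A$ a monomorphism $k\to V$ and an exact sequence
$$0\longrightarrow X_n\longrightarrow\cdots\longrightarrow X_0\longrightarrow V\longrightarrow0$$
in which all the $X_i$ are splitting.
\end{enumerate}
Moreover, if $\cd(A)$ is finite, then $\spli(A)=\cd(A)$.
\end{theorem}

\begin{proof}
Embedding $k_\varepsilon$ in an injective module shows that (1) implies (2). Assume (2). By Lemma \ref{lem:tensor}(1) we have
\begin{equation}\label{eq:tensorpd}
\pd_A(E\otimes W)\leq n\quad\text{for every module } E.
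\end{equation}
If $E$ is injective, the embedding $E=E\otimes k_\varepsilon\to E\otimes W$ splits, and (1) follows.

Still assuming (2), take $V=W\#A$, which contains $k_\varepsilon\#A$ and hence $k$. Apply $-\#A$ to a projective resolution of $W$ of length $n$. By Theorem \ref{thm:split} the result is a sequence as in (3). Conversely, (3) implies (2) with $W=V$, by Corollary \ref{cor:proj}.

Finally, let $d=\cd(A)$ be finite. Clearly $\spli(A)\leq d$. For any embedding $k_\varepsilon\subset W$ we have $\ext_A^{d+1}(W/k_\varepsilon,-)=0$, so $\ext^d_A(W,-)\to\ext^d_A(k_\varepsilon,-)$ is onto and $\pd_A(W)=d$. Hence $\spli(A)=d$.
\end{proof}

The next proposition adapts standard facts on groups \cite{gg}. Gorenstein dimensions of Hopf algebras are studied systematically in \cite{renzhu}.

\begin{proposition}\label{prop:gor}
Assume that $A$ has bijective antipode. Then $\spli(A)$ is the Gorenstein global dimension of $A$. If both $\spli(A)$ and the weak global dimension of $A$ are finite, then $\cd(A)$ is finite.
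\end{proposition}

\begin{proof}
Assume that $n=\spli(A)$ is finite, and choose $W$ as in Theorem \ref{thm:spli}(2). The exact functor $-\otimes W$ on $\M_A$ has the exact right adjoint $\Hom_k(W,-)$, with action
$$(f\cdot a)(w)=f(w\cdot S^{-1}(a_{(2)}))\cdot a_{(1)}.$$
By \eqref{eq:tensorpd}, the module $\Hom_k(W,Q)$ thus has injective dimension at most $n$ for every module $Q$. Restriction to $k_\varepsilon\subset W$ is an epimorphism $\Hom_k(W,Q)\to Q$, and it splits if $Q$ is projective. So projective modules have injective dimension at most $n$.

By \cite[Theorem 4.1]{emm}, the Gorenstein global dimension of a ring is finite exactly when the projective dimensions of injective modules and the injective dimensions of projective modules are both bounded, and it then equals each of the two suprema. This proves the first assertion.

For the second one, recall that a finite projective dimension is detected by free coefficients. So by the first paragraph, every module of finite projective dimension has projective dimension at most $n$. Over a ring with such a bound, flat modules have finite projective dimension \cite[Proposition 6]{jen}. Since $k_\varepsilon$ has a finite flat resolution, $\cd(A)$ is finite.
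\end{proof}

\subsection{Finite generation}
The other half of the definition of smoothness is also visible in $\yd_A^A$.

\begin{proposition}\label{prop:fp}
The module $k_\varepsilon$ is of type $FP_\infty$ if and only if the functors $\ext^n_{\yd_A^A}(k,-)$, $n\geq0$, commute with filtered colimits.
\end{proposition}

\begin{proof}
If they do, then so do the functors $\ext^n_A(k_\varepsilon,-)$ by \eqref{eq:extmod}, and this property characterizes modules of type $FP_\infty$ \cite[VIII.4]{br}.

Conversely, let $k_\varepsilon$ be of type $FP_\infty$. We construct inductively a resolution $U_*\boxtimes A\to k$ in $\yd_A^A$ in which the comodules $U_i$ are finite-dimensional. At each step the kernel $K$ is a finitely generated module, by Schanuel's lemma. A finite generating set lies in a finite-dimensional subcomodule $U$, and then $U\boxtimes A\to K$ is onto. By \eqref{eq:extcomod}, this resolution gives a first quadrant spectral sequence, natural in $V$,
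$$E_1^{i,j}=\ext^j_{\M^A}(U_i,V)\Longrightarrow\ext^{i+j}_{\yd_A^A}(k,V).$$
The groups $\ext^*_{\M^A}(U_i,V)$ are computed by the cobar complex $\Hom_k(U_i,V\otimes A^{\otimes *})$, so they commute with filtered colimits in $V$. Hence so does the abutment.
\end{proof}

\section{question \ref{ques:yd} in the general case}\label{sec:general}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$, $B$ be Hopf algebras whose tensor categories of Yetter-Drinfeld modules are equivalent: $\yd_A^A\simeq^\otimes\yd_B^B$. If $\cd(A)$ and $\cd(B)$ are finite, then $\cd(A)=\cd(B)$.

More generally, if $F$ denotes the equivalence, then $\pd_A(V)=\pd_B(F(V))$ for every $V\in\yd_A^A$ for which both numbers are finite.
\end{theorem}

\begin{proof}
The functor $F$ is exact and preserves $\ext$ groups. Every short exact sequence in $\yd_B^B$ is isomorphic to $F(\mathcal E)$ for a short exact sequence $\mathcal E$ in $\yd_A^A$, and $F(\mathcal E)\otimes F(X)\simeq F(\mathcal E\otimes X)$. So $X$ is splitting if and only if $F(X)$ is. The second assertion now follows from Theorem \ref{thm:pd}, and the first is the case $V=k$.
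\end{proof}

The other results of Section \ref{sec:dim} give the following complements.

\begin{theorem}\label{thm:more}
Let $A$, $B$ be Hopf algebras with $\yd_A^A\simeq^\otimes\yd_B^B$.
\begin{enumerate}
\item We have $\spli(A)=\spli(B)$. If the antipodes are bijective, $A$ and $B$ have the same Gorenstein global dimension.
\item If the antipodes are bijective and $A$, $B$ have finite weak global dimensions, then $\cd(A)=\cd(B)$.
\item If $A$ is smooth and $\cd(B)$ is finite, then $B$ is smooth.
\item If $\gldim(\M^A)$ and $\gldim(\M^B)$ are finite, they are equal.
\item If $\cd_{\rm GS}(A)$ is finite, then $\cd(A)=\cd(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) of Theorem \ref{thm:spli} is preserved by monoidal equivalences. With Proposition \ref{prop:gor} this gives (1). In (2) there is nothing to prove if both dimensions are infinite, so by symmetry let $\cd(A)$ be finite. Then $\spli(B)=\spli(A)$ is finite, so $\cd(B)$ is finite by Proposition \ref{prop:gor}, and Theorem \ref{thm:main} applies. Assertions (3) and (4) follow from Propositions \ref{prop:fp} and \ref{prop:comod}. For (5), the isomorphism \eqref{eq:extmod} bounds both $\cd(A)$ and $\cd(B)$ by $\cd_{\rm GS}(A)=\cd_{\rm GS}(B)$, and Theorem \ref{thm:main} applies again.
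\end{proof}

\begin{remark}
The proofs do not use the linearity of $F$, nor its compatibility with the associativity constraints. They only use an isomorphism $F(k)\simeq k$ and isomorphisms $F(V\otimes X)\simeq F(V)\otimes F(X)$ that are natural in $V$.
\end{remark}

\section{question \ref{ques:yd} in the cosemisimple case}\label{sec:coss}

A Hopf algebra $A$ is \textsl{co-Frobenius} if it has a non-zero integral $A\to k$. Cosemisimple Hopf algebras and finite-dimensional ones are co-Frobenius. We use the following facts from \cite[Chapter 5]{dnr}: if $A$ is co-Frobenius, then $A$ is a projective generator of $\M^A$, and its antipode is bijective.

\begin{proposition}\label{prop:cofrob}
Let $A$ be a co-Frobenius Hopf algebra. The splitting objects of $\yd_A^A$ are exactly its projective objects, there are enough of them, and
$$\spli(A)=\sup\{\pd_{\yd_A^A}(E):\ E\text{ an injective object of }\yd_A^A\}.$$
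\end{proposition}

\begin{proof}
A cofree comodule $N$ is projective, so $N\boxtimes A$ is projective by \eqref{eq:extcomod}. Any $V\in\yd_A^A$ is, as a comodule, a quotient of a cofree comodule $N$, and the corresponding morphism $N\boxtimes A\to V$ is onto. Hence there are enough projective objects, and they are the direct summands of the objects $N\boxtimes A$. By Theorem \ref{thm:split} these are the splitting objects.

Let $s$ be the supremum in the statement. If $s$ is finite, embed $k$ in an injective object of $\yd_A^A$. A projective resolution of length $s$ of that object satisfies condition (3) of Theorem \ref{thm:spli}, so $\spli(A)\leq s$.

Conversely, let $E$ be injective in $\yd_A^A$, and choose an $A$-linear embedding $j$ of $E$ in an injective module $W$. The corresponding morphism $E\to W\#A$ is injective, since its composite with $\id_W\otimes\varepsilon$ is $j$. So $E$ is a direct summand of $W\#A$. By Theorem \ref{thm:split} and the first paragraph, the exact functor $-\#A$ preserves projective objects. Therefore
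$$\pd_{\yd_A^A}(E)\leq\pd_{\yd_A^A}(W\#A)\leq\pd_A(W)\leq\spli(A),$$
and $s\leq\spli(A)$.
\end{proof}

\begin{theorem}\label{thm:coss}
Let $A$, $B$ be co-Frobenius Hopf algebras, for instance cosemisimple ones. Assume that $\yd_A^A$ and $\yd_B^B$ are equivalent as categories. Then $A$ and $B$ have the same Gorenstein global dimension. If their weak global dimensions are finite, in particular if $\cd(A)$ and $\cd(B)$ are finite, then $\cd(A)=\cd(B)$.
\end{theorem}

\begin{proof}
An equivalence between abelian categories is exact and preserves injective and projective objects. So $\spli(A)=\spli(B)$ by Proposition \ref{prop:cofrob}, and this is the first assertion by Proposition \ref{prop:gor}. Assume that the weak global dimensions are finite. If $\spli(A)=\spli(B)$ is infinite, so are $\cd(A)$ and $\cd(B)$. If it is finite, then $\cd(A)$ and $\cd(B)$ are finite by Proposition \ref{prop:gor}, and both are equal to it by Theorem \ref{thm:spli}.
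\end{proof}

\begin{remark}
Let $A$ be co-Frobenius and let $V\in\yd_A^A$ be non-zero with $\pd_{\yd_A^A}(V)$ finite. Then $\pd_A(V)$ is finite by \eqref{eq:extmod}. Since $\pd_{\yd_A^A}(V)$ is detected by projective coefficients, Theorem \ref{thm:pd} and Proposition \ref{prop:cofrob} give $\pd_{\yd_A^A}(V)=\pd_A(V)$. For cosemisimple $A$ this was proved in \cite[Section 6]{bi22}, by a twisted averaging argument.
\end{remark}

\section{examples}\label{sec:exam}

We describe situations in which our theorems apply without a bi-Galois object, and then comment on their hypotheses.

\subsection{Morita equivalence}
For an $A$-comodule algebra $R$, let ${}_R^{}\M_R^A$ be the category of $R$-bimodules in $\M^A$, with tensor product $\otimes_R$. For $R=k$ this is $\M^A$.

\begin{theorem}\label{thm:morita}
Let $A$, $B$ be Hopf algebras with bijective antipodes. Assume that $\M^B\simeq^\otimes{}_R^{}\M_R^A$ for some non-zero $A$-comodule algebra $R$. Then $\yd_A^A\simeq^\otimes\yd_B^B$. Hence $A$ and $B$ have the same Gorenstein global dimension, and $\cd(A)=\cd(B)$ if both numbers are finite.
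\end{theorem}

\begin{proof}
The first assertion is an instance of a theorem of Schauenburg \cite{sc01}: if $\mathcal C$ is a cocomplete monoidal category whose tensor product preserves colimits, and $R$ is a faithfully flat algebra in $\mathcal C$, then $\mathcal C$ and ${}_R\mathcal C_R$ have monoidally equivalent centers. In $\M^A$, tensoring on either side by a non-zero object is exact and faithful, so the theorem applies. The centers of $\M^A$ and $\M^B$ are $\yd_A^A$ and $\yd_B^B$. The rest follows from Theorems \ref{thm:main} and \ref{thm:more}.
\end{proof}

\begin{example}\label{ex:dihedral}
Let $n\geq1$, let $G=\{\pm1\}$ act on $\ZZ^n$ by multiplication, and put $A=k[\ZZ^n\rtimes G]$ and $R=kG$. To an object of ${}_R^{}\M_R^A$ associate the sum of its homogeneous components with degree in $\ZZ^n$, on which $G$ acts by conjugation. This is a monoidal equivalence onto the category of $G$-equivariant $\ZZ^n$-graded vector spaces. The latter is $\M^B$, where $B$ is a smash coproduct with underlying algebra $k^G\otimes k[\ZZ^n]$. Thus $\yd_A^A\simeq^\otimes\yd_B^B$.

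All simple $A$-comodules are invertible, whereas $B$ has simple comodules of dimension $2$. So $\M^A$ and $\M^B$ are not monoidally equivalent, and the hypothesis of Theorem \ref{thm:main} is strictly weaker than that of Question \ref{ques}. We have $\cd(B)=n$ in every characteristic. We have $\cd(A)=n$ if the characteristic is not $2$, and $\cd(A)=\infty$ if it is $2$. So finiteness of only one of the two dimensions does not suffice in Theorem \ref{thm:main}.
\end{example}

\subsection{Conjugate Hopf subalgebras}
Let $H$ be a Hopf algebra and let $V$ be a non-zero finite-dimensional $H$-comodule. Give $V^*$ the comodule structure for which the evaluation $V^*\otimes V\to k$ and the coevaluation $k\to V\otimes V^*$ are colinear. For a Hopf subalgebra $A\subset H$ we regard $\M^A$ as a full subcategory of $\M^H$. It is closed under quotients.

\begin{theorem}\label{thm:conj}
Let $A,B\subset H$ be Hopf subalgebras with bijective antipodes such that
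$$V\otimes\M^B\otimes V^*\subset\M^A\quad\text{and}\quad V^*\otimes\M^A\otimes V\subset\M^B.$$
Then $\yd_A^A\simeq^\otimes\yd_B^B$, and $\cd(A)=\cd(B)$ if both numbers are finite.
\end{theorem}

\begin{proof}
The matrix algebra $R=V\otimes V^*$ is an $H$-comodule algebra, and it lies in $\M^A$ by the first inclusion. Evaluation induces a colinear isomorphism $V^*\otimes_RV\simeq k$. So
$$T:\M^H\longrightarrow{}_R^{}\M_R^H,\qquad Y\longmapsto V\otimes Y\otimes V^*$$
is a monoidal equivalence, with quasi-inverse $V^*\otimes_R-\otimes_RV$. If $Y\in\M^B$, then $T(Y)\in\M^A$. If $T(Y)\in\M^A$, then $V^*\otimes V\otimes Y\otimes V^*\otimes V$ lies in $\M^B$, and so does its quotient $Y$. Hence $T$ restricts to a monoidal equivalence $\M^B\simeq^\otimes{}_R^{}\M_R^A$, and Theorem \ref{thm:morita} applies.
\end{proof}

\begin{example}
Let $H$ be cosemisimple, and let $A$ and $B$ be the subalgebras generated by the coefficients of $V\otimes V^*$ and of $V^*\otimes V$. These comodules are self-dual because $V^{**}\simeq V$, so $A$ and $B$ are cosemisimple Hopf subalgebras. Their simple comodules are the simple summands of the tensor powers of $V\otimes V^*$ and of $V^*\otimes V$. The two inclusions of Theorem \ref{thm:conj} therefore hold.

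For instance, let $k=\C$, $n\geq4$, $q+q^{-1}=\sqrt n$ and $H=\C[\ZZ/p\ZZ]*\mathcal O(SU_q(2))$. Take $V=\C[\ZZ/p\ZZ]\otimes U$, where $U$ is the fundamental comodule of $\mathcal O(SU_q(2))$. Then $A$ is the free product $\C[\ZZ/p\ZZ]*\mathcal O(SO_q(3))$. By \cite{leta}, $\M^B$ is monoidally equivalent to the comodule category of the free wreath product $\C[\ZZ/p\ZZ]*_wA_s(n)$ considered in \cite{bi22}. So this free product and this free wreath product have equivalent tensor categories of Yetter-Drinfeld modules. Morita equivalences of this kind were used in \cite{krvv} to compute $L^2$-Betti numbers.
\end{example}

\subsection{Two remarks on the hypotheses}
The first example shows that Theorem \ref{thm:coss} is not contained in Theorem \ref{thm:main}. The second shows that infinite-dimensional Yetter-Drinfeld modules cannot be left out of either theorem.

\begin{example}
Let $k=\C$, $\Gamma_1=\ZZ^n\times\ZZ/4\ZZ$ and $\Gamma_2=\ZZ^n\times(\ZZ/2\ZZ)^2$. For an abelian group $\Gamma$, the category of Yetter-Drinfeld modules over $k\Gamma$ is the product of $|\Gamma|$ copies of $\M_{k\Gamma}$. Since $k\Gamma_1\simeq k\Gamma_2$ as algebras, the two categories are equivalent. They are not monoidally equivalent: their groups of invertible objects are $\Gamma_i\times\Hom(\Gamma_i,k^*)$, which have respectively $2^{n+2}$ and $2^{n+4}$ elements of order dividing $2$.
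\end{example}

\begin{example}
Let $\Gamma$ be a simple group acting freely and cocompactly on a product of two infinite regular locally finite trees \cite{bm}. Then $\cd(k\Gamma)=2$ and $\cd(k[\Gamma\times\Gamma])=4$. Neither group has a non-trivial finite conjugacy class. Neither has a non-trivial finite-dimensional representation, because finitely generated linear groups are residually finite. So for both of these cosemisimple Hopf algebras, the tensor category of finite-dimensional Yetter-Drinfeld modules is that of finite-dimensional vector spaces.
\end{example}

\section{summary of answers to question \ref{ques:yd}}\label{sec:summ}

Let $A$, $B$ be Hopf algebras and let $F:\yd_A^A\to\yd_B^B$ be an equivalence of categories. We have shown that $\cd(A)=\cd(B)$ in each of the following cases.
\begin{enumerate}
\item $F$ is monoidal, and $\cd(A)$, $\cd(B)$ are finite.
\item $F$ is monoidal, and $\cd_{\rm GS}(A)$ is finite.
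\item $F$ is monoidal, and $A$, $B$ have bijective antipodes and finite weak global dimensions.
\item $F$ is arbitrary, and $A$, $B$ are co-Frobenius with finite weak global dimensions.
\end{enumerate}
Outside the co-Frobenius case we do not know how to recognize the splitting objects without the tensor product, and the following question remains.

\begin{question}\label{ques:open}
Let $A$, $B$ be Hopf algebras of finite cohomological dimension such that $\yd_A^A$ and $\yd_B^B$ are equivalent as categories. Is $\cd(A)=\cd(B)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{beo} D. Benson, P. Etingof, V. Ostrik, New incompressible symmetric tensor categories in positive characteristic, \emph{Duke Math. J.} 172 (2023), 105--200.

\bibitem{bic} J. Bichon, Hochschild homology of Hopf algebras and free Yetter-Drinfeld resolutions of the counit, \emph{Compos. Math.} 149 (2013), 658--678.

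\bibitem{bi16} J. Bichon, Gerstenhaber-Schack and Hochschild cohomologies of Hopf algebras, \emph{Doc. Math.} 21 (2016), 955--986.

\bibitem{bi18} J. Bichon, Cohomological dimensions of universal cosovereign Hopf algebras, \emph{Publ. Mat.} 62 (2018), 301--330.

\bibitem{bi22} J. Bichon, On the monoidal invariance of the cohomological dimension of Hopf algebras, arXiv:2102.02479.

\bibitem{bi26} J. Bichon, Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case, arXiv:2602.12731.

\bibitem{br} K.S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{bm} M. Burger, S. Mozes, Lattices in product of trees, \emph{Publ. Math. IH\'ES} 92 (2000), 151--194.

\bibitem{cmz} S. Caenepeel, G. Militaru, S. Zhu, Crossed modules and Doi-Hopf modules, \emph{Israel J. Math.} 100 (1997), 221--247.

\bibitem{cou} K. Coulembier, Monoidal abelian envelopes, \emph{Compos. Math.} 157 (2021), 1584--1609.

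\bibitem{dnr} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu, \c{S}. Raianu, \emph{Hopf algebras. An introduction}, Marcel Dekker, 2001.

\bibitem{emm} I. Emmanouil, On the finiteness of Gorenstein homological dimensions, \emph{J. Algebra} 372 (2012), 376--396.

\bibitem{gg} T.V. Gedrich, K.W. Gruenberg, Complete cohomological functors on groups, \emph{Topology Appl.} 25 (1987), 203--223.

\bibitem{jen} C.U. Jensen, On the vanishing of $\varprojlim^{(i)}$, \emph{J. Algebra} 15 (1970), 151--166.

\bibitem{krvv} D. Kyed, S. Raum, S. Vaes, M. Valvekens, $L^2$-Betti numbers of rigid $C^*$-tensor categories and discrete quantum groups, \emph{Anal. PDE} 10 (2017), 1757--1791.

\bibitem{leta} F. Lemeux, P. Tarrago, Free wreath product quantum groups: the monoidal category, approximation properties and free probability, \emph{J. Funct. Anal.} 270 (2016), 3828--3883.

\bibitem{renzhu} W. Ren, R. Zhu, Gorenstein homological invariants and monoidal model categories of Hopf algebras, arXiv:2601.20249.

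\bibitem{sc01} P. Schauenburg, The monoidal center construction and bimodules, \emph{J. Pure Appl. Algebra} 158 (2001), 325--346.

\bibitem{wyz} X. Wang, X. Yu, Y. Zhang, Calabi-Yau property under monoidal Morita-Takeuchi equivalence, \emph{Pacific J. Math.} 290 (2017), 481--510.

\bibitem{zhu} R. Zhu, Artin-Schelter Gorenstein property of Hopf Galois extensions, arXiv:2501.02828.

\end{thebibliography}

\end{document}
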